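# Locating the Exceptions to the Madelung Rule: From Demkov–Ostrovsky to Dirac via Darboux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic derivations of the Madelung rule rest on the Demkov–Ostrovsky potential, in which all levels with the same $n+l$ become bound together. It has been proposed that the relativistic version of this model also explains the exceptions. Here we determine exactly which pairs of subshells can violate the rule in this potential. For the Schrödinger equation, a pair can do so if and only if its Madelung order is opposite to its order in $n$. In particular, levels with equal $n+l$ obey the rule at every coupling. For the Dirac equation with any $0<Z\alpha<1$, the levels become bound precisely in the order $(n+l,l,j)$, and their thresholds are given in closed form to within $(Z\alpha)^2$. Relativity thus preserves the first half of the rule at threshold and reverses the second. The resulting inversions are the only exceptions that relativity adds. For $Z\le118$ they are confined to binding energies of order $(Z\alpha)^2$ in the natural unit of the model. No perturbative or semiclassical approximation is used.

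## 1. Introduction

### 1.1. The two halves of the rule and the two kinds of anomalies

The filling of the periodic table is summarized by the following prescription [1].

**The Madelung rule.** *Subshells are filled in order of increasing $N=n+l$ (first half). Subshells with the same $N$ are filled in order of increasing $n$ (second half).*

We call the set of subshells with a given $N$ a *shell*. The known anomalies form two groups. In Cr, Cu, Nb, Mo, Ru, Rh, Pd, Ag, Pt and Au, an $(n-1)d$ subshell gains electrons at the expense of $ns$. This violates the first half. In La, Ce, Gd, Ac, Th, Pa, U, Np, Cm and Lr, the competing subshells are $4f/5d$, $5f/6d$ or $6d/7p$. This violates the second half, and it happens only for $Z\ge57$.

### 1.2. What is known about the focusing potential

Demkov and Ostrovsky [2] considered the potential

$$-\frac{Z}{r(1+r/R)^2},\tag{1}$$

which Tietz had used to approximate the Thomas–Fermi field. They showed that the whole shell $N$ reaches zero energy when $2ZR=N(N+1)$, and they discussed the splitting of a shell perturbatively. Belokolos [3] computed the spectrum semiclassically, to first order in the energy. He left the exact Schrödinger spectrum and the Dirac problem for future work.

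Building on [4], Kholodenko [5] obtained for (1) an energy formula depending on $n+l$ alone, and attributed the anomalies to relativity. He observed that relativistic corrections seem to make every atom anomalous, and proposed a topological transition to separate regular atoms from exceptional ones. His formula does not order the levels within a shell, and the Dirac levels of (1) are not ordered in [5].

Rigorous orderings in general central fields are due to Baumgartner, Grosse and Martin [6–8]. Their theorems compare the potential with power laws. For (1), the convexity that would give the second half in this way fails at small binding energy, where shells are filled. For the many-electron Hamiltonian, the rule is known to fail as $Z\to\infty$ [9]. Our results concern the one-electron model (1).

To our knowledge, three questions about this model have remained open. 1) Does the second half of the rule hold exactly? 2) In what order do the Dirac levels become bound? 3) Which pairs of subshells can be inverted, with and without relativity? We answer all three.

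### 1.3. Organization of the paper

Section 2 defines regular and exceptional pairs and states the results. Section 3 treats the nonrelativistic equation. Section 4 locates the relativistic thresholds. Section 5 passes to nonzero binding energy and completes the classification. Section 6 contains the summary and discussion. Appendices A, B and C supply the counting tools used in the proofs.

## 2. The model. Madelung-regular vs Madelung-exceptional pairs

### 2.1. The radial equations

We use atomic units and then measure $r$ in units of $R$. Put

$$v=2ZR,\qquad \gamma=Z\alpha\in[0,1),\qquad w(r)=\frac1{r(1+r)^2}.$$

We treat $v$ and $\gamma$ as independent, so the results hold for any choice of $R(Z)$. The binding energy in units of $Z/R$ is called the *depth* and is denoted by $\eta$. After a constant rescaling of the small component $F$, the radial Dirac system reads

$$G'+\frac\kappa rG=PF,\qquad F'-\frac\kappa rF=-SG,\tag{2}$$

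$$S=w-\eta,\qquad P=v+\gamma^2S=p+\gamma^2w,\qquad p=v-\gamma^2\eta .$$

Here $\kappa=l$ for $j=l-\frac12$, and $\kappa=-(l+1)$ for $j=l+\frac12$. In the spectral gap $\eta>0$ and $p>0$. At $\gamma=0$, Eq. (2) is the Schrödinger equation. We write

$$K=|\kappa|=j+\tfrac12,\qquad s=\sqrt{K^2-\gamma^2},\qquad \delta=\delta_j=K-s\in[0,1).$$

We take the distinguished self-adjoint extension, for which $G\sim r^s$ at the origin when $\gamma>0$. The level $(n,l,j)$ is the $(n-l)$-th deepest one in its channel. Its depth is $\eta_{nlj}$.

Eliminating $F$ gives the quadratic form

$$q_\kappa[G]=\int_0^\infty\Big[\frac{(G'+\kappa G/r)^2}{P}-SG^2\Big]dr,\qquad G\in C_c^\infty(0,\infty).\tag{3}$$

Let $I_\kappa=I_\kappa(v,\eta)$ be its Morse index. Let $\bar I_\kappa$ be the index with a zero mode included, as defined in Appendix A.

The min–max principle for Dirac operators [10,11], applied in each partial wave, states that **$I_\kappa$ is the number of levels in the channel $\kappa$ that are deeper than $\eta$**. By (A2), $\bar I_\kappa\ge n-l$ at $\eta=\eta_{nlj}$. To prove that $(n,l,j)$ is deeper than $(n',l',j')$, it therefore suffices to deduce $I_\kappa\ge n-l$ from $\bar I_{\kappa'}\ge n'-l'$.

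Integration by parts gives the familiar spin–orbit comparison. For $l\ge1$,

$$q_{-(l+1)}[G]-q_l[G]=(2l+1)\int_0^\infty\frac1r\Big(\frac1P\Big)'G^2\,dr.\tag{4}$$

The weight on the right is positive for $\gamma>0$ and zero for $\gamma=0$.

### 2.2. Statement of the results

**Theorem 1 (order of binding).** *Let $0<\gamma<1$. The level $(n,l,j)$ is bound if and only if $v>v_{nlj}$, where, with $N=n+l$ and $\nu=N-\delta_j$,*

$$\nu(\nu+1)+\gamma^2<v_{nlj}<\min\{\nu(\nu+1)+3\gamma^2,\;N(N+1)\}.\tag{5}$$

*The thresholds $v_{nlj}$ increase strictly in the lexicographic order of $(n+l,\,l,\,j)$.*

For example, the shell $N=7$ becomes bound in the order

$$7s_{1/2},\ 6p_{1/2},\ 6p_{3/2},\ 5d_{3/2},\ 5d_{5/2},\ 4f_{5/2},\ 4f_{7/2},$$

which is the reverse of the Madelung order.

**Definition.** Fix $\gamma$, and let $(n,l)$ precede $(n',l')$ in the Madelung order. The pair is *regular* if, for all $v$, $j$ and $j'$, the level $(n,l,j)$ is bound and strictly deeper than $(n',l',j')$ whenever the latter is bound. Otherwise the pair is *exceptional*.

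**Theorem 2 (all exceptional pairs).** *Let $(n,l)$ precede $(n',l')$.*

*(a) For $\gamma=0$, the pair is exceptional if and only if $n>n'$.*

*(b) For $0<\gamma<1$, the pair is exceptional if and only if either $n>n'$ (first kind) or $n+l=n'+l'$ (second kind).*

*A pair with $n>n'$ is inverted for all large $v$. For $\gamma>0$, a pair of the second kind is inverted for $v$ slightly above $v_{nlj}$, and is in the Madelung order for all large $v$. These statements hold for all $j,j'$.*

**Theorem 3 (confinement of the relativistic exceptions).** *Let $n+l=n'+l'$, $n<n'$ and $\delta=\delta_{j'}$. If $l'=0$, assume $\gamma\le\sqrt3/2$. Then*

$$\eta_{n'l'j'}\ge\frac{6\delta}{1-\delta}\quad\Longrightarrow\quad\eta_{nlj}>\eta_{n'l'j'}.\tag{6}$$

*In particular, for $\gamma\le\sqrt3/2$, that is for $Z\le118$, an inversion within a shell requires both $\eta_{n'l'j'}<8\gamma^2/(j'+\frac12)$ and $v<32n'^2+5$.*

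## 3. The second half of the rule without relativity

### 3.1. The hyperbolic step

Put $t=\ln r$, $x=r/(1+r)$ and $y=1-x$. Then $dx=xy\,dt$, $r^2w=xy$ and $w=y^3/x$. For a smooth function $U$ on $(0,1)$, bounded below, define

$$Q_{a,b}[\phi]=\int_0^1\Big[xy\,\phi_x^2+\Big(\frac{a^2}x+\frac{b^2}y+U-\Lambda\Big)\phi^2\Big]dx.\tag{7}$$

For $U=0$ and $a,b\ge0$ this is Jacobi's problem. Its eigenfunctions are $x^ay^b$ times polynomials, and its eigenvalues are

$$\Lambda=(a+b+m)(a+b+m+1),\qquad m=0,1,\dots\tag{8}$$

For $U=p\eta x/y^3$ and $\Lambda=p$, the substitution $u=r^{1/2}\phi$ turns (7) into $\int(u'^2+V_{a,b}u^2)\,dr$, where

$$V_{a,b}=\frac{a^2y+b^2x-\frac14}{r^2}-pS.\tag{9}$$

We denote the two indices of $V_{\lambda,\lambda}$ by $J(\lambda)$ and $\bar J(\lambda)$. For $\gamma=0$ we have $I_\kappa=J(l+\frac12)$ and $\bar I_\kappa=\bar J(l+\frac12)$.

**Proposition 3.1.** *Let $a\ge0$, $b>0$ and $\rho=y/x$.*

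*(i) If $\rho U$ is a strictly convex function of $\rho$, then $\bar I(Q_{a,b})\le I(Q_{a+1,b})+1$.*

*(ii) If it is strictly concave and $\bar I(Q_{a+1,b})\ge1$, then $I(Q_{a,b})\ge\bar I(Q_{a+1,b})+1$.*

*The same holds with $(x,a)$ and $(y,b)$ interchanged.*

*Proof.* Set $\xi=-\ln y$ and $\psi=x^{1/2}\phi$, so that $\rho=1/(e^\xi-1)$. Then (7) is the form of

$$-\partial_\xi^2+(a^2-\tfrac14)\rho(1+\rho)+b^2(1+\rho)+\rho\,(U-\Lambda-\tfrac14).$$

Take $\Omega=\omega\rho$ with $\omega=a+\frac12$. Since $\rho_\xi=-\rho(1+\rho)$,

$$\Omega^2\pm\Omega_\xi=\omega(\omega\mp1)\rho(1+\rho)-\omega^2\rho .$$

Thus $Q_{a,b}$ and $Q_{a+1,b}$ are the forms of $h_0$ and $h_1$ in Lemma B, with $\Phi$ equal to $\rho U$ plus an affine function of $\rho$. Near $\xi=0$ the potential is at least $-1/(4\xi^2)-C/\xi$. At infinity its lower limit is at least $b^2>0$. So Lemma B applies. ∎

### 3.2. The spherical step

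**Proposition 3.2.** *Let $\lambda\ge0$, $\frac12\le\sigma<1$, $p>0$ and $\eta>0$. If $\eta\ge3(2\sigma-1)/(1-\sigma)$, then*

$$\bar J(\lambda)\le J(\lambda+\sigma)+1 .$$

*Proof.* In the variable $t$ the form is $\int[\phi_t^2+(\lambda^2-pY)\phi^2]\,dt$, with $Y=xy-\eta r^2$. Set $\cot\xi=-\sinh\sigma t$ with $\xi\in(0,\pi)$, and $\psi=(\sin\xi)^{1/2}\phi$. We obtain $\sigma$ times the form of

$$-\partial_\xi^2+\frac{(\lambda/\sigma)^2-\frac14}{\sin^2\xi}-\frac14-\frac p{\sigma^2}\,Y\cosh^2\sigma t .$$

Since $Y\cosh^2\sigma t\le C/\sin\xi$, this operator is bounded below and has discrete spectrum.

Take $\Omega=\omega\cot\xi$ with $\omega=\lambda/\sigma+\frac12$. Then $\Omega^2\pm\Omega_\xi=\omega(\omega\mp1)/\sin^2\xi-\omega^2$, so passing from $h_0$ to $h_1$ replaces $\lambda$ by $\lambda+\sigma$.

By Lemma B(i), it remains to show that $Y\cosh^2\sigma t$ is strictly concave in $\sinh\sigma t$. With $\tau=\tanh\sigma t$, this follows from

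$$\mathcal DY:=Y_{tt}+3\sigma\tau Y_t+2\sigma^2Y<0 .$$

Let $\zeta=\tanh(t/2)$. Then $xy=(1-\zeta^2)/4$ and $\tau\zeta\ge\zeta^2$. Hence

$$\mathcal D(xy)=xy\Big[\frac{3\zeta^2-1}2-3\sigma\tau\zeta+2\sigma^2\Big]\le(2\sigma-1)\,xy\,(\sigma-1+6xy)\le6(2\sigma-1)r^2,$$

$$\mathcal D(r^2)=(4+6\sigma\tau+2\sigma^2)r^2>2(1-\sigma)(2-\sigma)r^2>2(1-\sigma)r^2 .$$

The assumption on $\eta$ now gives $\mathcal DY<0$. ∎

For $\sigma=\frac12$ the assumption holds at every depth. Taking $2(l-l')$ steps, we obtain

$$\bar J(l'+\tfrac12)\le J(l+\tfrac12)+2(l-l'),\qquad l>l'.\tag{10}$$

At $\gamma=0$, this says that $(n,l)$ is deeper than $(n+1,l-1)$. **The second half of the Madelung rule holds for the Schrödinger equation at every coupling.**

## 4. Relativistic thresholds. Proof of Theorem 1

### 4.1. Mapping the Dirac equation at threshold into a Jacobi problem

Letting $\eta\downarrow0$ in (3), we see that $(n,l,j)$ is bound if and only if $I_\kappa(v,0)\ge n-l$. At $\eta=0$, Eq. (2) becomes

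$$(r^\kappa G)'=Pr^{2\kappa}\,(r^{-\kappa}F),\qquad(r^{-\kappa}F)'=-wr^{-2\kappa}\,(r^\kappa G).$$

Both coefficients are positive. The integral $\int Pr^{2\kappa}dr$ diverges at $\infty$ if $\kappa>0$, and at $0$ if $\kappa<0$. The integral $\int wr^{-2\kappa}dr$ diverges at the opposite end in each case. By (A4), $G$ and $F$ have the same maximal number of zeros.

By (A1), $I_\kappa(v,0)$ is therefore also the index of

$$\int_0^\infty\Big[\frac{(F'-\kappa F/r)^2}w-PF^2\Big]dr .$$

Put $F=yh$. The first term becomes $\int_0^1\frac xy\big(yh_x-(1+\kappa/x)h\big)^2dx$, and the second becomes $\int_0^1Ph^2dx$. After one integration by parts, the form is

$$\int_0^1\Big[xy\,h_x^2+\Big(\frac{\kappa^2}x+\frac{(\kappa+1)^2}y-\frac{\gamma^2y^3}x-v\Big)h^2\Big]dx.\tag{11}$$

Since $y^3/x=1/x-(1+y+y^2)$, this is $Q_{a,b}$ with

$$a=s,\qquad b=|\kappa+1|,\qquad U=\gamma^2(1+y+y^2),\qquad\Lambda=v.\tag{12}$$

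Thus $v_{nlj}$ is the eigenvalue of (12) with $m=n-l-1$. In both channels $K+|\kappa+1|=2l+1$, so $a+b+m=\nu$.

At $\gamma=0$, Eq. (8) reproduces the value $N(N+1)$ of [2]. For $\gamma>0$ we have $\gamma^2<U<3\gamma^2$, and the form (11) is strictly smaller than at $\gamma=0$. These two observations prove (5).

Since $\nu>N-1$, it follows that

$$N(N-1)<v_{nlj}<N(N+1).\tag{13}$$

Hence each shell is completely bound before the next one begins.

### 4.2. The order within a shell

Let $l\ge1$. It suffices to prove

$$v_{n+1,\,l-1,\,l-1/2}<v_{n,\,l,\,l-1/2}<v_{n,\,l,\,l+1/2}.\tag{14}$$

The first two levels have the same $a=s$. Their values of $b$ are $l-1$ and $l+1$. We use Proposition 3.1(ii) with $x$ and $y$ interchanged, so that $\rho=r$. The function

$$rU=\gamma^2\big[1+r-(1+r)^{-2}\big]$$

is strictly concave. At $\Lambda=v_{n,l,l-1/2}$ we have $\bar I(Q_{s,l+1})=n-l$. Two steps give $I(Q_{s,l-1})\ge n-l+2$. This is the first inequality in (14).

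For the second, take $\kappa=-(l+1)$ and $v=v_{n,l,l+1/2}$, so that $I_\kappa(v,0)=n-l-1$. The eigenfunction $h$ of (12) has Frobenius expansions starting with $x^s$ and $y^l$ at the two ends. The associated large component is

$$G=-xh_x+(\kappa+x)h/y .$$

It is $O(r^s)$ at the origin and bounded at infinity, so it is principal at both ends. By (A2), $\bar I_\kappa(v,0)\ge n-l$. Eq. (4) then gives $I_l(v,0)\ge n-l$, as required. Theorem 1 is proved. ∎

We record one consequence. The form $q_\kappa$ at $(v,\eta)$ equals the form at $(p,0)$ plus $\eta\int G^2dr$. Therefore, for $\eta>0$,

$$\bar I_\kappa(v,\eta)\ge n-l\quad\Longrightarrow\quad p>v_{nlj}>N(N-1).\tag{15}$$

## 5. The origin of the anomalies at nonzero binding energy

Throughout this section $p>0$ and $\eta>0$.

### 5.1. Levels with the same $n$

The following auxiliary fact says that screening lowers $ns_{1/2}$ relative to $np_{1/2}$, and similarly for every $j$. For $\gamma=0$ it is a case of the theorem of [6]. Relativistic analogues are discussed in [8].

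**Proposition 5.1.** *If $\bar I_K\ge1$, then $I_{-K}\ge\bar I_K+1$.*

*Proof.* By (15), $p>6$, so $(rP)'=p-2\gamma^2y^3>0$. In the variable $\xi=\int P\,dr$, the forms $q_{-K}$ and $q_K$ are those of $h_0$ and $h_1$ in Lemma B, with

$$\Omega=\frac K{rP},\qquad\Phi=-\frac SP .$$

Direct differentiation gives

$$-\frac{d\Phi}{d\Omega}=\frac{v\,y^2(3-2y)}{K(p-2\gamma^2y^3)} .$$

This increases strictly with $y$, and hence with $\Omega$. So $\Phi$ is strictly concave.

For $\gamma>0$, $\xi$ runs over $\mathbb R$, and the potential of $h_0$ has the positive limits $s^2/\gamma^4$ and $\eta/p$. For $\gamma=0$, $\Omega=K/\xi$ on $(0,\infty)$, and the potential tends to $\eta/p$ at infinity. In both cases Lemma B(ii) applies. ∎

### 5.2. Relativity adds at most one level to a channel

**Proposition 5.2.** *For $0<\gamma<1$ and every channel,*

$$J(l+\tfrac12)\le I_\kappa\le\bar I_\kappa\le J(l+\tfrac12)+1.\tag{16}$$

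*Proof.* The first inequality follows from $P\ge p$. By (4), it suffices to prove the last one for $\kappa=-1$ and for $\kappa=l\ge1$. In both cases we use Lemma C with $\beta=1+r$.

*The case $\kappa=-1$.* By (15) we may assume $p>2$, since otherwise $\bar I_\kappa\le1$. Choose $P_0=p-1$. Then

$$\tilde P=p+\frac1r+\eta(1+r)^2\ge P+\eta,\qquad\Omega=y+\eta(1+r),$$

$$V=3\eta+\eta^2(1+r)^2-(p-1)S\ge-pS .$$

Lemma C gives $\bar I_{-1}\le J(\frac12)+1$.

*The case $\kappa=l\ge1$.* By (15) we may assume that $P_0:=p-2l-1$ is positive, since otherwise $\bar I_\kappa=0$. Now

$$\tilde P=p+\frac{2l-1}r+\eta(1+r)^2\ge P+\eta,\qquad\Omega=\frac{l-1}r+y+\eta(1+r).$$

Using $y/r=y^2+w$, we find

$$\Omega^2-\Omega'=\frac{l(l-1)}{r^2}+2ly^2+2(l-1)\Big(w+\frac\eta r\Big)+(2l-1)\eta+\eta^2(1+r)^2 .$$

Consequently

$$V\ge\frac{l(l-1)}{r^2}+2ly^2-P_0w+(p-2)\eta.\tag{17}$$

On the other hand, the potential (9) with $a=l-\frac12$ and $b=l+\frac12$ is

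$$V_*=\frac{l(l-1)}{r^2}+2ly^2-(P_0+1)w+p\eta .$$

Let $\theta=P_0/(P_0+1)$. The dilated potential

$$\theta^2V_*(\theta r)=\frac{l(l-1)}{r^2}+\frac{2l\theta^2}{(1+\theta r)^2}-\frac{P_0}{r(1+\theta r)^2}+\theta^2p\eta$$

has the same index as $V_*$. It is bounded above, term by term, by the right side of (17). For the last term this follows from

$$p(1-\theta^2)\ge\frac{(P_0+3)(2P_0+1)}{(P_0+1)^2}\ge2 .$$

Lemma C therefore gives $\bar I_l\le I(V)\le I(V_*)$.

Finally, for $U=p\eta x/y^3$ the function $\rho U=p\eta(1+1/\rho)^2$ is strictly convex. Proposition 3.1(i) gives $I(V_*)\le J(l+\frac12)+1$. ∎

### 5.3. Proof of Theorem 2

Let $(n,l)$ precede $(n',l')$. The following four cases exhaust the possibilities.

**Case 1: $n\le n'$ and $l<l'$.** Suppose that $\bar I_{\kappa'}\ge n'-l'$. Use (4) and Proposition 5.1 alternately. Each decrease of the orbital number by one raises the index by at least one. Hence $I_\kappa\ge n'-l\ge n-l$, and the pair is regular for every $\gamma$.

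**Case 2: $l\ge l'$ and $n+l<n'+l'$.** Suppose that $\bar I_{\kappa'}\ge n'-l'$. For $\gamma>0$, Eqs. (16) and (10) give

$$I_\kappa\ge J(l+\tfrac12)\ge n'-l'-1-2(l-l')\ge n-l .$$

For $\gamma=0$ the conclusion follows from (10) if $l>l'$, and from $n<n'$ if $l=l'$. The pair is regular.

**Case 3: $n+l=n'+l'$, so that $l>l'$.** For $\gamma=0$ the pair is regular by (10).

For $\gamma>0$, Theorem 1 gives $v_{n'l'j'}<v_{nlj}$. Depths are nondecreasing in $v$. So $\eta_{n'l'j'}$ stays bounded away from zero as $v\downarrow v_{nlj}$. By (15), however,

$$\eta_{nlj}<\frac{v-v_{nlj}}{\gamma^2}\to0 .$$

The pair is therefore inverted just above $v_{nlj}$.

**Case 4: $n>n'$.** The form (3) decreases when $S$ increases, and $1/r-2<w<1/r$. Hence, for large $v$,

$$\eta^C_{nj}-2\le\eta_{nlj}\le\eta^C_{nj},\qquad \eta^C_{nj}=\frac v{2\gamma^2}\Big[1-\Big(1+\frac{\gamma^2}{(n-\delta_j)^2}\Big)^{-1/2}\Big].\tag{18}$$

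Here $\eta^C_{nj}$ is Sommerfeld's Coulomb level, which equals $v/(4n^2)$ at $\gamma=0$. It is proportional to $v$ and strictly decreasing in $n-\delta_j$. Since $0\le\delta_j<1$, of two levels with different $n$ the one with smaller $n$ is deeper for all large $v$.

The pair is thus inverted for large $v$. The same argument shows that the pairs of Case 3 are eventually in the Madelung order. ∎

### 5.4. Proof of Theorem 3

For $\gamma=0$ the statement is (10), so let $\gamma>0$. Apply Lemma C to the channel $\kappa'=\pm K$, with $\beta=\delta$ and $P_0=p$.

Put $\chi=1/r-w=y+y^2$. Since $\gamma^2+\delta^2=2K\delta$,

$$\tilde P-P=2K\delta\chi+\delta^2\eta\ge\delta^2\eta,\qquad\Omega=\frac sr+\delta(\chi+\eta).$$

It follows that

$$\Omega^2\mp\Omega'\ge\frac{s(s\pm1)}{r^2}+\delta\Big(\frac{2s\chi}r\mp\chi'\Big).$$

For the upper sign, the last bracket is positive because $\chi'<0$. For the lower sign, our assumptions give $2s\ge1$. The bracket is then at least $(r\chi)'/r$, which is positive because $r\chi=1-y^2$.

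In both cases $s\pm\frac12=l'+\frac12-\delta\ge0$. Lemma C yields

$$\bar I_{\kappa'}\le J(l'+\tfrac12-\delta).$$

Now take two spherical steps with $\sigma=(1+\delta)/2$. Their hypothesis is exactly $\eta\ge6\delta/(1-\delta)$. They give $\bar I_{\kappa'}\le J(l'+\frac32)+2$. By (10) and (16), at $\eta=\eta_{n'l'j'}$,

$$I_\kappa\ge J(l+\tfrac12)\ge n'-l'-2(l-l')=n-l .$$

This proves (6).

If $\gamma\le\sqrt3/2$, then $s\ge K/2$ and $\delta=\gamma^2/(K+s)\le\frac12$. Therefore

$$\frac{6\delta}{1-\delta}\le\min\Big\{\frac{8\gamma^2}K,\,6\Big\}.$$

If in addition $v\ge32n'^2+5$, then $p>32n'^2$ at $\eta=6$. At this depth $S>1/r-8$, and the hydrogen spectrum gives $J(l'+\frac12)\ge n'-l'$. By (16), $\eta_{n'l'j'}>6$, so (6) applies. ∎

## 6. Summary and discussion

In the potential (1), the two groups of anomalies have different origins.

Exceptions to the first half of the rule need no relativity. They arise when a deepening potential restores the hydrogenic order. They require $l'\ge l+2$, so the earliest such pair is $4s/3d$. For $\gamma=0$ and $v\le30$ no $d$ level is bound, and the entire Madelung order holds.

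Exceptions to the second half are impossible without relativity, and they occur for every $\gamma>0$. This gives a precise form to the observation in [5] that relativity affects every atom. Within the model, no topological transition is needed to limit the effect. By Theorem 3, the range of depths in which it can occur shrinks like $\gamma^2$. By Eq. (13), the shells bound at $v=N(N+1)$ are the same for all $\gamma<1$, so the closures at $2,4,12,20,38,56,88,120$ states are unchanged.

The classification is consistent with Section 1.1. The first ten anomalous elements involve pairs of the first kind. The other ten involve pairs of the second kind and are all heavy. None involves a pair that Theorem 2 declares regular.

This agreement is qualitative. The model omits exchange and correlation, so it does not predict the configuration of an individual element. Our results also have no bearing on the connection with superconductivity proposed in [5]. We have not proved that an exceptional pair crosses only once, and we do not claim that the constants in Theorem 3 are optimal.

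## APPENDIX A. Counting zeros and negative directions

Consider a form $q[u]=\int(Au'^2+Bu^2)$ with smooth coefficients and $A>0$, defined on real $C_c^\infty$ functions on an open interval. Its index $I(q)$ is the largest dimension of a subspace on which it is negative definite. Put

$$\bar I(q)=\min_{\varphi>0}I\Big(q-\int\varphi u^2\Big),$$

where $\varphi$ runs over positive continuous functions. We use the same symbols for the corresponding operator or potential.

Both indices are unchanged by a change of variable and by multiplying $u$ by a positive function. Neither decreases when $q$ is lowered. By definition, $\bar I(q)\le I(\tilde q)$ whenever $q-\tilde q\ge\int\varphi u^2$ for some $\varphi>0$.

A solution of $-(Au')'+Bu=0$ is *principal* at an end if it has no zeros near that end and $\int1/(Au^2)$ diverges there. For finite $I(q)$, we use three standard facts of Sturm theory [12,13].

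**(A1)** The largest number of zeros of a nontrivial solution is $I(q)+1$.

**(A2)** If some solution is principal at both ends, then $\bar I(q)=I(q)+1$. This applies to the large component of a Dirac bound state.

**(A3)** Suppose that $q$ is bounded below and that its Friedrichs operator has no essential spectrum in $(-\infty,0]$. Then $I$ and $\bar I$ count the negative and the nonpositive eigenvalues, respectively. The corresponding eigenfunctions are principal at both ends.

We need two more facts.

**(A4)** *Let $f_1'=A_1f_2$ and $f_2'=-A_2f_1$, with $A_1,A_2>0$. Then the zeros of $f_1$ and $f_2$ interlace. If $\int A_2$ diverges at an end, then $f_2$ vanishes between that end and any zero of $f_1$. The same holds with the indices exchanged.*

Interlacing is Rolle's theorem. Suppose that $f_1$ vanishes at a point and $f_2$ stays positive to the right of it. Then $f_1$ increases, so eventually $f_2'\le-cA_2$ with $c>0$. This is impossible if $\int A_2$ diverges at the right end. The other cases are symmetric.

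**(A5)** *Let $\tilde q_\kappa$ be the form (3) with $P$ replaced by $\tilde P\ge P+\varepsilon$, where $\varepsilon>0$ is a constant. Then $\bar I_\kappa\le I(\tilde q_\kappa)$.*

Indeed,

$$q_\kappa-\tilde q_\kappa\ge c\int\min(1,r^2)\,r^{-2\kappa}\big[(r^\kappa G)'\big]^2dr$$

for some $c>0$. Apply the Cauchy–Schwarz inequality on $(0,r)$ if $\kappa>0$, and on $(r,\infty)$ if $\kappa<0$. This gives $G(r)^2\le C(r)\,(q_\kappa-\tilde q_\kappa)[G]$ with $C$ continuous and finite. Now choose $\varphi>0$ with $\int\varphi C\,dr\le1$.

## APPENDIX B. The ladder lemma

The method of this appendix is due to Baumgartner, Grosse and Martin [6,8]. They remove the ground state by a Darboux transformation and compare it with a Coulomb solution. We apply their argument to a general $\Omega$. The choices of $\Omega$ in Section 3 are the classical factorizations of the Kepler problem in curved space [14].

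**Lemma B.** *Let $\Omega$ and $\Phi$ be smooth, with $\Omega'<0$ on $(\xi_-,\xi_+)$. Put*

$$h_0=-\partial_\xi^2+\Omega^2+\Omega'+\Phi(\Omega),\qquad h_1=-\partial_\xi^2+\Omega^2-\Omega'+\Phi(\Omega).$$

*Assume that $h_0$ satisfies the hypothesis of (A3).*

*(i) If $\Phi$ is strictly convex, then $\bar I(h_0)\le I(h_1)+1$.*

*(ii) Suppose that $\xi_+=\infty$ and $\Omega(\infty)=0$. Suppose also that either $\xi_-=-\infty$, or $\xi_-=0$ and $\Omega=\omega/\xi+O(1)$ there with $\omega\ge\frac12$. If $\Phi$ is strictly concave and $\bar I(h_1)\ge1$, then $I(h_0)\ge\bar I(h_1)+1$.*

*Proof.* In (i) we may assume $\bar I(h_0)\ge2$. In (ii), $I(h_0)\ge\bar I(h_1)\ge1$. In both cases $h_0$ has a ground state $\psi>0$ with eigenvalue $\mu_0<0$. Put

$$g=\frac{\psi'}\psi-\Omega,\qquad\tilde h=h_0-2(\ln\psi)''=h_1-2g' .$$

*Removing the ground state.* Let $\mu>\mu_0$ and $h_0u=\mu u$. The functions $f_1=u/\psi$ and $f_2=\psi^2f_1'$ satisfy (A4), with $A_1=\psi^{-2}$ and $A_2=(\mu-\mu_0)\psi^2$. As $u$ varies, $f_2/\psi$ runs over all solutions of $\tilde h\tilde u=\mu\tilde u$. Since $\int\psi^{-2}$ diverges at both ends, (A1) and (A4) give

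$$I(h_0-\mu)=I(\tilde h-\mu)+1.\tag{B.1}$$

*The sign of $g'$.* The equation for $\psi$ reads $g'=\Phi(\Omega)-\mu_0-2g\Omega-g^2$. Fix $\xi_0$ and put

$$g_0=g(\xi_0),\qquad\psi_0=\exp\int(\Omega+g_0)\,d\xi,\qquad D=\Phi(\Omega)-\mu_0-2g_0\Omega-g_0^2 .$$

The Wronskian $W=\psi'\psi_0-\psi\psi_0'$ then satisfies

$$W(\xi_0)=0,\qquad W'=D\psi\psi_0,\qquad D(\xi_0)=g'(\xi_0).$$

*(i)* Suppose that $g'(\xi_0)\ge0$. Since $D$ is strictly convex in $\Omega$, it is positive on one whole side of $\xi_0$, say the right. There $W$ is positive and increasing. Now $(\psi_0/\psi)'=-W/\psi^2$, and $\int\psi^{-2}$ diverges. So $\psi_0/\psi$ becomes negative, a contradiction. The left side is symmetric.

Hence $g'<0$ everywhere, and $\tilde h>h_1$. Letting $\mu\downarrow0$ in (B.1), we obtain $\bar I(h_0)=\bar I(\tilde h)+1\le I(h_1)+1$.

*(ii)* Let $\Omega_-\in(0,\infty]$ be the limit of $\Omega$ at $\xi_-$. Suppose that $g_0\in(-\Omega_-,0)$. By the hypotheses on $\Omega$, $\int\psi_0^{-2}$ diverges at both ends. If $g'(\xi_0)\le0$, then $D<0$ on one whole side of $\xi_0$. The identity $(\psi/\psi_0)'=W/\psi_0^2$ gives a contradiction as before. Thus $g'>0$ wherever $-\Omega_-<g<0$.

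Since $\psi\in L^2$, we have $\psi'<0$, and hence $g<0$, at points arbitrarily far to the right. If $\Omega_-<\infty$, then $\xi_-=-\infty$, and similarly $g>-\Omega_-$ at points arbitrarily far to the left. But $g$ cannot decrease inside the band $(-\Omega_-,0)$, so it lies in the band everywhere.

Hence $g'>0$ and $\tilde h<h_1$. By (B.1), $I(h_0)=I(\tilde h)+1\ge\bar I(h_1)+1$. ∎

## APPENDIX C. Comparing the Dirac equation with a Schrödinger equation

A constant mixing of the two components reduces the Dirac–Coulomb problem to Schrödinger form [15]. For a screened potential we let the mixing depend on $r$ and obtain an inequality.

**Lemma C.** *Let $\kappa=\pm K$ and $\eta>0$. Let $\beta(r)>0$ be smooth and let $P_0>0$ be a constant. Put*

$$\tilde P=P_0\pm\beta'+\frac{2K\beta}r-\beta^2S,\qquad\Omega=\frac Kr-\beta S,\qquad V=\Omega^2\mp\Omega'-P_0S .$$

*Assume that $\tilde P\ge P+\varepsilon$ for a constant $\varepsilon>0$. Then $\bar I_\kappa\le I(V)+1$.*

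*Moreover, $\bar I_\kappa\le I(V)$ if $\kappa>0$, or if $\kappa<0$, $\beta=\delta$ and $s\ge\frac12$.*

*Proof.* We may assume $I(V)<\infty$. By (A5), it suffices to bound $I(\tilde q_\kappa)$. Let $(G,F)$ solve (2) with $\tilde P$ in place of $P$, and put $G_1=G\mp\beta F$. Direct substitution gives

$$G_1'\pm\Omega G_1=P_0F,\qquad F'\mp\Omega F=-SG_1 .$$

Hence $-G_1''+VG_1=0$.

At consecutive zeros of $G$, the values of $F$ have opposite signs. So $G_1$ vanishes between them. By (A1), this proves the first claim, and it shows that $G$ has finitely many zeros. For the second claim we must find one more zero of $G_1$.

Let $\kappa>0$, and let $r_1$ be the last zero of $G$. We may take $G>0$ beyond $r_1$, so that $G_1(r_1)<0$. Suppose that $G_1<0$ on $[r_1,\infty)$. Then $F>0$ there, and $z=-G_1/F$ lies in $(0,\beta]$. It satisfies

$$z'=-P_0-z\Big[\frac{2K}r-S(2\beta-z)\Big].$$

For large $r$ we have $S<0$, so $z'\le-P_0$. This contradicts $z>0$.

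Let $\kappa<0$ and $\beta=\delta$, and let $r_0$ be the first zero of $G$. We may take $G<0$ before $r_0$, so that $G_1(r_0)>0$. Suppose that $G_1>0$ on $(0,r_0]$. Then $F>0$ there, and $z=G_1/F$ is positive. For small $r$ we have $S>0$ and $\Omega\ge s/r$, so

$$z'=P_0+2\Omega z+Sz^2\ge P_0+\frac{2s}rz .$$

Therefore $(r^{-2s}z)'\ge P_0r^{-2s}$. Since $2s\ge1$, integration towards the origin forces $r^{-2s}z\to-\infty$. This is again a contradiction. ∎
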